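\documentclass{amsart}

\usepackage{amssymb,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\Delta}
\newcommand{\kappabar}{\overline{\kappa}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

\title[Two stable stems via the Moore spectrum]
{The 82nd and 83rd Stable Stems via the mod 2 Moore Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Burklund, Isaksen, and Xu that
$h_6 g + h_2 e_2$ survives the Adams spectral sequence, which determines
$\pi_{82}$ and $\pi_{83}$ at the prime $2$. The proof uses the mod $2$
Moore spectrum, threefold Toda brackets, and motivic weights.
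\end{abstract}

\maketitle

\section{Introduction}
\label{sctn:intro}

Let $\pi_n$ be the $2$-primary part of the $n$th stable homotopy group of
spheres. The computation of these groups through dimension $90$ by Isaksen,
Wang, and Xu \cite{IWX20} \cite{IWX} left one Adams differential undecided
between the $83$-stem and the $82$-stem. Burklund, Isaksen, and Xu \cite{BIX}
showed that it vanishes and obtained the following result.

\begin{thm}
\label{thm:82-83}
\mbox{}
\begin{enumerate}
\item $\pi_{82} \cong (\Z/2)^6 \oplus \Z/8$.
\item $\pi_{83} \cong (\Z/2)^3 \oplus (\Z/8)^2$.
\end{enumerate}
\end{thm}

The substance of the theorem is that $h_6 g + h_2 e_2$ is a permanent cycle.
The proof in \cite{BIX}, modeled on \cite{BJM}, builds a $6$-cell complex in
$\F_2$-synthetic spectra. Its attaching maps require auxiliary elements in
stems $77$, $79$, and $82$, and the resulting homotopy class is identified
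through Adams's decomposition of $\Sq^{64}$.

Our proof needs none of these constructions, and it uses no synthetic spectra.
We show that $h_6 g$ and $h_2 e_2$ survive separately in the Moore spectrum,
and we compare their images on the top cell. What makes this possible is the
factorization $h_2 e_2 = h_4 d_2$.

\begin{rmk}
We know of no other written proof. The authors of \cite{BIX} mention a
chromatic argument suggested by Behrens, and they report that the machine
computations of \cite{LWX} do not decide the differential.
\end{rmk}

\subsection{Quoted computations}
\label{subsctn:quoted}

Besides standard facts about stems at most $20$ \cite{Toda}, the proof that
$h_6 g + h_2 e_2$ survives uses the following published computations.
We write $E_r^{s,f}$ for the Adams $E_r$-page of the sphere in stem $s$ and
filtration $f$.

\begin{enumerate}
\item[(A)]
The group $E_2^{s,f}$ is zero if $s \in \{68, 84\}$ and $f \leq 3$, and also
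if $s = 83$ and $f \leq 4$. The groups $E_2^{68,4}$ and $E_2^{39,5}$ are
generated by $d_2$ and $h_1 e_1$ respectively. There are relations
\[
h_4 d_2 = h_2 e_2, \qquad h_3^2 d_2 = h_2 x_1 = h_5^2 g.
\]
See \cite{Lin} \cite{BR}. (The first two equalities come from
$h_2 d_0 = h_0 e_0$ and $h_2^2 d_1 = h_1 x$ by applying $\Sq^0$ twice and
once, respectively.)
\item[(B)]
The class $h_5^2$ detects an element $\theta_5$ of order $2$ \cite{Xu}.
\item[(C)]
There is a non-zero differential $d_3(d_2) = h_0^2(Q_3 + n_1)$, and
$Q_3 + n_1$ detects an element $\gamma$ of $\pi_{67}$ with $4\gamma = 0$
\cite{IWX}. (The $v_1$-torsion summand of $\pi_{67}$ has exponent $4$.)
\item[(D)]
The class $h_6 g$ is not a permanent cycle. The class $h_6 g + h_2 e_2$
reaches the $E_9$-page, and it is a permanent cycle unless $d_9$ takes it to
$\D^2 h_2 n$. See \cite[Lemma 5.24]{IWX} and \cite[Section 7]{IWX20}.
\item[(E)]
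The groups $E_\infty^{82,f}$ for $f \geq 7$ are spanned by the classes in
Table \ref{tab:82}, and these classes have the properties listed there. See
the charts and Chapter 7 of \cite{IWX}.
\end{enumerate}

\begin{table}[ht]
\caption{The $82$-stem above filtration $6$ \label{tab:82}}
\begin{tabular}{lll}
\toprule
$(s,f)$ & class & property \\
\midrule
$(82,8)$ & $h_2^2 x_{76,6}$, $e_1 g_2$ &
detects the realization of an element of order $2$ \\
& & in the $\C$-motivic group $\pi_{82,44}$ \\
$(82,10)$ & $P^2 h_2 h_6$ & has non-zero $h_0$ multiple in $E_\infty$ \\
$(82,11)$ & $P^2 h_0 h_2 h_6$ & has non-zero $h_0$ multiple in $E_\infty$ \\
$(82,12)$ & $P^2 h_1^3 h_6$ & is $h_1$ times a permanent cycle \\
$(82,14)$ & $\D^2 h_2 n$ & is the possible target in (D) \\
$(82,42)$ & $P^{10} h_1^2$ & is $h_1$ times a permanent cycle \\
\bottomrule
\end{tabular}
\end{table}

The first row of the table says that the motivic classes $h_2^2 x_{76,6}$ and
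$\tau e_1 g_2$ of weight $44$ survive and support no $2$ extensions. For
$h_2^2 x_{76,6}$ the absence of a hidden extension is
\cite[Lemma 7.43]{IWX}, on which \cite{BIX} also relies.

\begin{rmk}
The published version of \cite{IWX} already records Theorem \ref{thm:82-83}.
In proving that $h_6 g + h_2 e_2$ survives, we take only (C), (D), and (E)
from that source. We assume neither that $\D^2 h_2 n$ survives nor anything
about motivic extensions on $h_5^2 g$. The quoted facts are not reproved here.
We have checked Table \ref{tab:82} only for consistency with the groups in
\cite{IWX20} and with the statements about the $82$-stem in \cite{BIX}.
\end{rmk}

\subsection{Organization}

Section \ref{sctn:h6g+h2e2} reduces the problem to a statement about
$\theta_5 \kappabar$ and proves Theorem \ref{thm:82-83}. It draws on four
lemmas, which are proved in Section \ref{sctn:computations}.

\subsection{Notation}

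All spectra are $2$-complete, and names of classes follow \cite{IWX}. In
particular, $\kappabar \in \pi_{20}$ is detected by $g$. We write $F^f$ for
the Adams filtration. A permanent cycle of filtration $f$ \emph{detects} an
element of $F^f$ if the two have the same image in $F^f/F^{f+1}$; this image
is allowed to be zero.

The Moore spectrum $M$ is defined by the cofiber sequence
\[
S^0 \xrightarrow{\ 2\ } S^0 \xrightarrow{\ i\ } M \xrightarrow{\ q\ } S^1.
\]
It satisfies $2 \cdot \mathrm{id}_M = i \eta q$, and there is an exact sequence
\begin{equation}
\label{eq:les}
E_2^{s,f-1} \xrightarrow{h_0} E_2^{s,f} \xrightarrow{i} E_2^{s,f}(M)
\xrightarrow{q} E_2^{s-1,f} \xrightarrow{h_0} E_2^{s-1,f+1}.
\end{equation}
A \emph{lift} of $\alpha \in \pi_{s-1}$ is an element
$\wt{\alpha} \in \pi_s M$ with $q \wt{\alpha} = \alpha$. A lift exists
precisely when $2\alpha = 0$.

\section{The permanent cycle $h_6 g + h_2 e_2$}
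\label{sctn:h6g+h2e2}

Here is the idea. The element $\kappabar \wt{\theta}_5$ of $\pi_{83} M$ is
detected by $i(h_6 g)$. It fails to come from the sphere because its
projection $\theta_5 \kappabar$, detected by $h_5^2 g$, is non-zero. So we
look for a second element of $\pi_{83} M$ that has the same projection but
does not involve $h_6 g$.

The plan of cancelling $\theta_5 \kappabar$ by means of another factorization
of $h_5^2 g$ comes from \cite{BIX}. The factorization used there is $h_2 x_1$,
and the larger complex is needed because $d_3(x_1) = h_1 m_1$. We use
$h_3^2 d_2$ instead. The class $d_2$ also supports a differential, but its
value is $h_0$ times a permanent cycle, and the Moore spectrum already
absorbs it.

\subsection{The subgroup $W$}

By (A) and \eqref{eq:les}, the group $E_2^{84,f}(M)$ is zero for $f \leq 3$.
So no differential hits degree $(83,5)$, either for the sphere or for $M$.
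Thus each $y \in F^5 \pi_{83} M$ is detected by a unique class $c(y)$, and
\[
c \colon F^5 \pi_{83} M \to E_2^{83,5}(M)
\]
is a homomorphism with kernel $F^6 \pi_{83} M$. Define the subgroup
\[
W = \{\, y \in F^5 \pi_{83} M : c(y) = 0 \text{ or } c(y) = i(h_2 e_2) \,\}.
\]
Its image $q(W)$ is a subgroup of $\pi_{82}$ that is annihilated by $2$.

\begin{prop}
\label{prop:reduction}
If $\theta_5 \kappabar$ belongs to $q(W)$, then $h_6 g + h_2 e_2$ is a
permanent cycle.
\end{prop}

\begin{proof}
Choose $y \in W$ with $qy = \theta_5 \kappabar$, and choose a lift
$\wt{\theta}_5$ using (B). Lemma \ref{lem:theta} gives
$c(\kappabar \wt{\theta}_5) = i(h_6 g)$. Since $q$ annihilates
$\kappabar \wt{\theta}_5 - y$, this difference equals $i\zeta$ for some
$\zeta \in \pi_{83}$.

By (A), $\zeta$ lies in $F^5$. Let $z \in E_2^{83,5}$ be the permanent cycle
that detects it. Then $i(z) = i(h_6 g) + c(y)$. The map $i$ is injective on
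$E_2^{83,5}$ because $E_2^{83,4} = 0$. Therefore $z$ is either $h_6 g$ or
$h_6 g + h_2 e_2$, and (D) excludes the first option.
\end{proof}

\subsection{The survival of $h_6 g + h_2 e_2$}

\begin{thm}
\label{thm:perm}
The class $h_6 g + h_2 e_2$ is a permanent cycle in the Adams spectral
sequence for the sphere.
\end{thm}

\begin{proof}
Suppose not. Then $\D^2 h_2 n$ is zero in the $E_\infty$-page by (D).
Lemma \ref{lem:bracket} provides $y \in W$ such that
$\theta_5 \kappabar - qy$ lies in $F^7 \pi_{82}$. Both terms are annihilated
by $2$, so Lemma \ref{lem:higher} shows that their difference lies in $q(W)$.
Hence $\theta_5 \kappabar$ lies in $q(W)$, and Proposition
\ref{prop:reduction} gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:82-83}]
As in \cite{BIX}, the groups can now be read off from the earlier
computations. By \cite[Section 7]{IWX20}, the $v_1$-torsion subgroups of
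$\pi_{82}$ and $\pi_{83}$ have orders $256$ and $64$ when the differential in
(D) vanishes, as it does by Theorem \ref{thm:perm}.

According to \cite[Table 1]{IWX20}, the second subgroup is then
$(\Z/2)^3 \oplus \Z/8$. The first is $(\Z/2)^5 \oplus \Z/8$ unless there is a
hidden $2$ extension in the $82$-stem, and there is none
\cite[Chapter 7]{IWX}. The $v_1$-periodic summands are $\Z/2$ and $\Z/8$
respectively.
\end{proof}

\section{Computations}
\label{sctn:computations}

Each lemma is labeled with the degrees that it concerns. The first one is
well known.

\begin{lemma}
\label{lem:theta}
$(15,1)$, $(63,1)$
Let $\theta_3 = \sigma^2$. For $j = 3$ and $j = 5$, every lift
$\wt{\theta}_j$ of $\theta_j$ is detected by $i(h_{j+1})$.
\end{lemma}

\begin{proof}
The lift has filtration at most $2$, because $\theta_j$ has filtration exactly
$2$. If its filtration were $2$, then $q$ would take its detecting class to
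$h_j^2$. This contradicts \eqref{eq:les}, since $h_0 h_j^2 \neq 0$. By
\eqref{eq:les} again, the only non-zero class of filtration at most $1$ in
stem $2^{j+1} - 1$ of $E_2(M)$ is $i(h_{j+1})$.
\end{proof}

The next proof uses a special case of Moss's theorem
\cite[Theorem 1.2]{Moss}. Let $Z$ be $S^0$ or $M$. Suppose that $a$, $b$, $b'$
detect $\alpha \in \pi_* Z$ and $\beta, \beta' \in \pi_*$. Suppose that
$\alpha\beta$ and $\beta\beta'$ are zero, and that $ab$ and $bb'$ are zero in
the $E_4$-page. Finally, if $(s,f)$ is the degree of $ab$ or of $bb'$, suppose
that the corresponding $E_2$-page vanishes in stem $s+1$ and filtrations at
most $f-4$. Then the Massey product $\langle a, b, b' \rangle$, formed using
the differential $d_3$, contains a permanent cycle that detects an element of
$\langle \alpha, \beta, \beta' \rangle$.

\begin{lemma}
\label{lem:bracket}
$(83,5)$, $(82,6)$
There is an element $y$ of $W$ such that $\theta_5 \kappabar - qy$ lies in
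$F^7 \pi_{82}$.
\end{lemma}

\begin{proof}
Let $(\alpha, a)$ be either $(\wt{\theta}_3, i(h_4))$ or $(\sigma^2, h_3^2)$.
Then $a$ detects $\alpha$, by Lemma \ref{lem:theta} in the first case. We have
$2\alpha = 0$, because $2\sigma^2 = 0$ and
$2\wt{\theta}_3 = i\eta\sigma^2 = 0$. Also $a h_0$ is zero in the $E_3$-page,
because $i(h_0 h_4) = 0$ and $h_0 h_3^2$ is hit by $h_4$.

With $\gamma$ as in (C), the bracket $\langle \alpha, 2, 2\gamma \rangle$ is
defined, and $2\gamma$ is detected by $b' = h_0(Q_3 + n_1)$. The product
$h_0 b'$ equals $d_3(d_2)$. Moss's vanishing hypothesis is vacuous for
$a h_0$, which has filtration at most $3$. For $h_0 b'$, which has degree
$(67,7)$, it holds by (A).

The only class whose $d_3$ differential is $h_0 b'$ is $d_2$, by (A). A class
whose $d_3$ differential is $a h_0$ has degree $(16,-1)$ or $(15,0)$, so it is
zero. Thus $\langle a, h_0, b' \rangle$ consists of the single class
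$a \cdot d_2$, and this class detects an element of
$\langle \alpha, 2, 2\gamma \rangle$.

The first case gives an element $y$ of
$\langle \wt{\theta}_3, 2, 2\gamma \rangle$ that is detected by
$i(h_4 d_2) = i(h_2 e_2)$. So $y$ belongs to $W$, and $qy$ belongs to
$\langle \sigma^2, 2, 2\gamma \rangle$.

The second case shows that $\langle \sigma^2, 2, 2\gamma \rangle$ contains an
element detected by $h_3^2 d_2 = h_5^2 g$. The indeterminacy of this bracket
is $\sigma^2 \pi_{68} + 2\gamma\, \pi_{15}$. It lies in $F^7$, because
$\pi_{68} = F^5 \pi_{68}$ by (A) and (C), and because $2\gamma$ lies in $F^6$.
Therefore $qy$ is detected by $h_5^2 g$, as is $\theta_5 \kappabar$.
\end{proof}

For the next lemma, recall two facts about the $\C$-motivic Adams $E_2$-page
$E_2^{s,f,w}$, where $w$ is the weight \cite[Chapter 2]{Isaksen}. It vanishes
when $s + f < 2w$. When $s + f = 2w$, it is isomorphic to the classical group
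$E_2^{w-f,f}$, and Betti realization corresponds to $\Sq^0$. Recall also that
realization induces a map of Adams spectral sequences \cite{DI}.

\begin{lemma}
\label{lem:weight}
$(82,*,44)$
If $\beta \in \pi_{82,44}$ is annihilated by $2$, then its realization belongs
to $q(W)$.
\end{lemma}

\begin{proof}
Lift $\beta$ to an element $\wt{\beta}$ of $\pi_{83,44}$ of the motivic Moore
spectrum. The groups $E_2^{83,f,44}$ for $f \leq 4$ and $E_2^{82,f,44}$ for
$f \leq 5$ are zero. By the motivic version of \eqref{eq:les}, $\wt{\beta}$
has filtration at least $5$ and is detected by a class in $i(E_2^{83,5,44})$.
By (A), realization takes $E_2^{83,5,44} \cong E_2^{39,5}$ into the span of
$\Sq^0(h_1 e_1) = h_2 e_2$. So the realization of $\wt{\beta}$ belongs to $W$.
\end{proof}

\begin{lemma}
\label{lem:higher}
$(82, \geq 7)$
Suppose that $\D^2 h_2 n$ is zero in the $E_\infty$-page. Then $q(W)$ contains
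every element of $F^7 \pi_{82}$ that is annihilated by $2$.
\end{lemma}

\begin{proof}
Otherwise, choose a counterexample $\alpha$ of maximal filtration $f$, and let
$a \in E_\infty^{82,f}$ be the non-zero class that detects it. It is enough to
show that $a$ also detects an element of $q(W)$, since subtracting that
element from $\alpha$ would give a counterexample of higher filtration.

Since $2\alpha = 0$, we have $h_0 a = 0$ in the $E_\infty$-page. By Table
\ref{tab:82}, this leaves $f = 8$, $12$, or $42$. If $f = 8$, then $a$ detects
an element of $q(W)$ by the first row of the table and Lemma \ref{lem:weight}.

In the other two cases, $a$ detects $\eta\beta$ for some
$\beta \in F^{11} \pi_{81}$. Let $\wt{\eta} \in \pi_2 M$ be a lift of $\eta$.
Then $\beta\wt{\eta}$ lies in $F^{11} \pi_{83} M \subseteq W$, and its
projection is $\eta\beta$.
\end{proof}

\begin{rmk}
In filtration $8$, it would not be enough to know that the classical elements
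have order $2$, because their lifts might be detected by a class involving
$i(h_6 g)$. The role of weight $44$ is to exclude this.
\end{rmk}

\end{document}
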